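\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bN}{\mathbb N}
\newcommand{\bG}{\mathbb G}
\newcommand{\bS}{\mathbb S}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\st}{f_{\mathrm{st}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Prediction-Only Distillation Matches Supervised Learning\\ in Linear and Logistic Regression}
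\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In prediction-only distillation, a student has access to a trained predictor and to unlabeled covariates, but not to the labeled training sample. Existing theory shows that particular students improve on particular teachers. We show that, up to constants, a ridge teacher is worth as much as the whole sample on which it was trained. If the teacher used $n$ examples, then for \emph{every} supervised learner that uses $cn$ examples there is a student, using \emph{no labels}, whose risk is at most a constant times that learner's risk plus $O(1/n)$, at all targets simultaneously. Under Gaussian noise this holds for every bounded feature map, every covariate distribution, every target in the unit ball of the feature space, and every normalized penalty above $C\log n/n$. A more general version allows constant leverage, near-interpolation and misspecification. The student needs to know the covariate distribution and how the teacher was trained. We show that without a condition on the design a teacher can lose a polynomial factor. Finally, we prove the same comparison for regularized logistic teachers of small leverage.
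\end{abstract}

\section{Introduction}\label{sec:intro}

A trained model often outlives its training data. The labels are deleted or withheld, and a later user can only query the model and collect unlabeled covariates. Dang, Patil and Rinaldo \cite{dpr} call this the \emph{prediction-only} setting. They fit a pure-distilled student to the predictions of a ridge teacher and show that the best affine mixture of the two almost always has strictly smaller risk than the teacher. They estimate the mixing weight from new labels, and they observe that mixing does not in general recover what the original sample would have provided. The obstacle could lie in the method or in the teacher itself, which leads to the following question.

\begin{center}
\fbox{\parbox{0.86\textwidth}{\centering How much of what can be learned from a labeled sample\\ can still be learned from one model that was trained on it?}}
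\end{center}

One might expect a large loss. A ridge teacher compresses its sample into one coefficient vector, and it may be badly tuned. It also ignores sparsity, extra smoothness and any other structure that a better learner could exploit. We show that the loss is only a constant factor. A student that knows the teacher's features, penalty and sample size, and that has unlabeled covariates from the training distribution, can match any supervised learner without seeing a label.

The reason is that a regularized teacher reveals more than its fitted values. By its first-order condition, it also reveals the correlation of its \emph{training residuals} with every function in the feature space. Neither quantity is an unbiased measurement of the target. However, the student can compute their means under any candidate target by distilling that candidate on unlabeled data. We prove that the two means together determine the target stably, and that both quantities concentrate as well as an average of $n$ independent observations.

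Our contributions are as follows.
\begin{itemize}
\item \textbf{The teacher acts as a labeled sample (Section~\ref{sec:sample}).} We construct statistics of a ridge teacher that satisfy Bernstein's inequality and whose means define a norm equivalent to the prediction norm (Theorem~\ref{thm:sample}). No independence or concentration of the features is assumed. This gives an explicit least-squares student with the usual fast-rate oracle inequality (Corollary~\ref{cor:ls}).

\item \textbf{Matching every supervised learner (Section~\ref{sec:match}).} Our main result bounds the whole risk function of a label-free student by that of an arbitrary supervised learner (Theorem~\ref{thm:main} and Corollary~\ref{cor:ball}). Minimax rates and adaptation guarantees therefore transfer to the prediction-only setting.

\item \textbf{Gains and limits (Section~\ref{sec:gains}).} The student can have a better rate than the optimally tuned teacher, and it can be accurate when the teacher is no better than zero. We also exhibit a ridge teacher that violates our design condition and loses a factor $\sqrt n$ (Proposition~\ref{prop:lower}).

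\item \textbf{Logistic regression (Section~\ref{sec:logistic}).} The comparison extends to logistic teachers, for which the dependence on the labels is nonlinear (Theorem~\ref{thm:logistic}).
\end{itemize}

\section{Related work}\label{sec:related}

\textbf{Self-distillation and weak-to-strong generalization.}
When the student reuses the teacher's sample, optimal mixing strictly improves ridge regression \cite{dpr0}, and repeated distillation is optimal among spectral shrinkage estimators for spiked covariances \cite{lms}. With fresh covariates, the risks of ridgeless, ridge and mixed students are computed in \cite{ildiz,moniri,dpr}. The closest rate result is due to Wu, Chen, Misiakiewicz and Mondelli \cite{wu}. Under source and capacity conditions and a concentration assumption on the features, they show that a tuned random-feature ridge student can reach the minimax rate even if the teacher's error does not decay. They also show that such a student cannot improve on the exponent of an optimally tuned teacher. These works analyze specific students that are linear in the teacher. We compare with all supervised learners, linear or not, and our student can pass the optimally tuned teacher. Unlike \cite{dpr,wu}, we do not obtain exact constants.

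\textbf{Data reconstruction.}
For suitable strictly positive definite kernels, exact queries determine the training set \cite{barzilai}, and in that case nothing is lost. For random features on $d$-dimensional inputs, reconstruction has been studied when the number of features far exceeds $nd$ \cite{iurada}. Our student does not reconstruct the data. The results hold for any number of features, including linear regression.

\textbf{Debiasing and estimation by testing.}
Using the first-order condition and the population covariance to remove regularization bias is the idea behind debiased estimators, which are well understood for Gaussian designs \cite{jm,bz}. Zhang and Politis \cite{zp} debias and threshold ridge regression when the design is available. Matching an observed statistic to its simulated mean is indirect inference \cite{gmr}. Our passage from tests to estimators follows Le Cam and Birg\'e \cite{lecam,birge}, with a selection rule in the style of Lepski \cite{lepski}. The new ingredient is Theorem~\ref{thm:sample} and its logistic analogue, which supply the tests under a general design.

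\textbf{Concentration.}
Our tail bounds are of exponential Efron--Stein type \cite{blm}, but the variance bound holds only outside an exceptional set, as in \cite{warnke,combes}. We need one exceptional set to serve exponentially many statistics. We obtain it from the semigroup method of Otto and Villani \cite{ov}, which Guillin and Joulin \cite{gj} applied to non-Lipschitz observables.

\section{Ridge regression}\label{sec:ridge}

This section introduces the model, constructs the statistics used by the student, and states the main theorem.

\subsection{Setup and preliminaries}\label{sec:setup}

Let $P$ be a distribution on $\mathcal X$, and write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(P)$. Let $\cH$ be a separable reproducing kernel Hilbert space with a measurable kernel $k$, normalized so that $k(x,x)\le1$. Linear regression on finitely many bounded features is a special case. Put $\phi(x)=k(x,\cdot)$, and let $\cH_0$ be the linear span of the $\phi(x)$. Define $\Sigma=\E[\phi(x)\otimes\phi(x)]$ and $Lb=\int b\,\phi\,dP$, so that $\ip{Lb}{u}_\cH=\ip bu$ for $u\in\cH$.

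\begin{assumption}[Data distribution]\label{as:data}
The target $f$ is measurable and $\|f\|_\infty\le1$. The pairs $(x_i,y_i)_{i\le n}$, $n\ge2$, are i.i.d., with $x_i\sim P$ and $y_i\mid x_i\sim Q_{f(x_i)}$. For $t,t'\in[-1,1]$, the law $Q_t$ has mean $t$, is sub-Gaussian with variance proxy $\sigma^2$, and satisfies $\KL(Q_t\|Q_{t'})\le\nu(t-t')^2$.
\end{assumption}

Gaussian noise has $\nu=1/(2\sigma^2)$. For $\lambda>0$, the teacher is
\[
\hat f=\operatorname*{argmin}_{h\in\cH}\Big\{\sum_{i=1}^n(y_i-h(x_i))^2+\lambda\|h\|_\cH^2\Big\}.
\]
The normalized penalty of \cite{dpr} is thus $\lambda/n$. A \emph{student} is an estimator that may depend on $(P,k,\lambda,n)$ and on the noise model, but that sees the data only through values of $\hat f$. Knowledge of $P$ stands for an unlimited supply of unlabeled covariates.

\textbf{Key quantities and notation.}
For a design $X$ with kernel matrix $K_X$, let
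\[
G_X=(K_X+\lambda I)^{-1},\qquad \cS_Xv=\sum_i(G_Xv)_i\,\phi(x_i),\qquad S_X=\sum_i\phi(x_i)\otimes\phi(x_i).
\]
Then $\hat f=\cS_Xy$. For a function $g$, we abbreviate $\cS_X[g(X)]$ to $\cS_Xg$. The norm $\|\cS_X\|$ is the operator norm from Euclidean space to $L^2(P)$. We also set
\[
\Sigma_\lambda=n\Sigma+\lambda I,\qquad \bar h=\sup_x\ip{\phi(x)}{\Sigma_\lambda^{-1}\phi(x)}_\cH\le\frac1\lambda,\qquad \vartheta=n\Big(1+\frac1\lambda\Big),\qquad\delta=\vartheta^{-6}.
\]
The number $\bar h$ is the largest population leverage.

\begin{definition}[Regular design]\label{def:reg}
Given $\kappa\ge1$ and $\Lambda>0$, a design $X$ of size $n-1$ or $n$ is \emph{regular} if
\[
G_X\preceq\frac1\Lambda I,\qquad \min_i(G_X)_{ii}\ge\frac1{\kappa\Lambda},\qquad \|\cS_X\|^2\le\frac\kappa n,\qquad \|(I-\cS_X)L\|_{L^2\to L^2}\le\frac{\kappa\Lambda}n .
\]
\end{definition}

Here $\Lambda$ is the effective penalty. The first two conditions say that the training points receive comparable weights. The last two say that the design covers the directions that the teacher learns.

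\begin{assumption}[Teacher]\label{as:teacher}
\leavevmode
\begin{enumerate}
\item[(a)] I.i.d.\ designs of sizes $n-1$ and $n$ are each regular with probability at least $1-\delta$.
\item[(b)] For some $B\ge1$, a design $X$ of size $n-1$ and an independent $x\sim P$ satisfy
\[
\PP\big(X\text{ is regular and }|f(x)-\cS_Xf(x)|>B\big)\le\delta .
\]
\end{enumerate}
\end{assumption}

Part (a) does not involve the target. Part (b) asks that the errors of the noiseless teacher be bounded, not that they be small.

\begin{proposition}[Sufficient conditions]\label{prop:suff}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(i)] If $\bar h\le c/\log\vartheta$, then Assumption~\ref{as:teacher}(a) holds with $\Lambda=\lambda$ and $\kappa=2$.
\item[(ii)] Assumption~\ref{as:teacher}(a) holds if $\max\{1+\lambda,\,n\|\Sigma\|\}\le\kappa\Lambda$ and $K_X+\lambda I\succeq\Lambda I$ with probability at least $1-\delta$ for designs of size $n$.
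\item[(iii)] If $f\in\cH$, then Assumption~\ref{as:teacher}(b) holds with $B=\max\{1,\|f\|_\cH\}$.
\item[(iv)] If $\PP(|u(x)|>t\|u\|)\le2e^{-(t/t_0)^\alpha}$ for all $u\in\cH$ and $t>0$, then Assumption~\ref{as:teacher}(b) holds for every target with $B=1+t_0\sqrt\kappa\,(7\log\vartheta)^{1/\alpha}$.
\end{enumerate}
\end{proposition}

Condition (i) holds for every $k$ and $P$ once $\lambda\ge C\log n$. Condition (ii) with $\Lambda=\lambda$ covers the proportional regime, with bounded coordinates and bounded covariance, at every fixed normalized penalty. With $\Lambda\gg\lambda$, it covers nearly interpolating teachers whose kernel matrix is well conditioned.

\subsection{The teacher as a labeled sample}\label{sec:sample}

Let $Mg=\E_X[\cS_Xg]$, the average being over a design of size $n$. This is the pure-distilled student of $g$, averaged over fresh covariates, so it requires no labels. For $g=\sum_jc_j\phi(\tilde x_j)\in\cH_0$, define
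\begin{equation}\label{eq:T}
T_g=\ip{Mg}{\hat f}+\frac\Lambda n\ip g{\hat f}_\cH=\ip{Mg}{\hat f}+\frac\Lambda n\sum_jc_j\hat f(\tilde x_j).
\end{equation}
The second form shows that $T_g$ is computed from predictions alone. The residuals enter through the identity $\lambda\ip g{\hat f}_\cH=\sum_ig(x_i)(y_i-\hat f(x_i))$. The mean of $T_g$ under the target $f$ is
\begin{equation}\label{eq:form}
[g,f]:=\ip{Mg}{Mf}+\frac\Lambda n\,\E\big[g(X)^\top G_Xf(X)\big].
\end{equation}
This is a symmetric positive semidefinite bilinear form on bounded measurable functions, and it is known to the student.

\begin{theorem}[Teacher statistics]\label{thm:sample}
Under Assumptions~\ref{as:data} and \ref{as:teacher}(a), there is a constant $a\ge1$, depending only on $\kappa$, with the following properties.
\begin{enumerate}
\item[(i)] Every measurable $g$ with $\|g\|_\infty\le4$ satisfies
\[
a^{-1}\|g\|^2-an^{-2}\le[g,g]\le a\|g\|^2+an^{-2}.
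\]
\item[(ii)] Suppose that $f$ satisfies Assumption~\ref{as:teacher}(b), and put $s^2=B^2+\sigma^2$. There is an event $\Omega$ with $\PP(\Omega^c)\le2/n$ such that, for all $g\in\cH_0$ with $\|g\|_\infty\le2$ and all $u\ge1$,
\[
\PP\Big(\big|T_g-[g,f]\big|>as\big(\|g\|\sqrt{u/n}+u/n\big),\ \Omega\Big)\le6e^{-u}.
\]
\end{enumerate}
\end{theorem}

The labeled average $n^{-1}\sum_ig(x_i)y_i$ has these same two properties, with $\ip gf$ in place of $[g,f]$. The dimension of $\cH$ does not appear in either. We can therefore run least squares as if the labels were available.

\begin{corollary}[Least-squares student]\label{cor:ls}
Let $\cG\subset\cH_0$ be a finite set of functions bounded by one, and let $\hat g$ minimize $[g,g]-2T_g$ over $\cG$. Under Assumptions~\ref{as:data} and \ref{as:teacher},
\[
\E\|\hat g-f\|^2\le C(\kappa)\Big(\min_{g\in\cG}\|g-f\|^2+\frac{(B^2+\sigma^2)\log(e|\cG|)}n\Big).
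\]
\end{corollary}

Up to a constant, the criterion equals
\[
\|Mg-\hat f\|^2+\frac\Lambda n\big(\ip g{Mg}_\cH-2\ip g{\hat f}_\cH\big).
\]
The student thus looks for a function whose distilled version resembles the teacher. Without a constraint, the equation $Mg=\hat f$ has the formal solution $\sum_{j\ge0}(I-M)^j\hat f$. Its first two terms give $2\hat f-M\hat f$, which is the prediction-mixed student of \cite{dpr} with weight $-1$, averaged over fresh designs.

\subsection{Matching every supervised learner}\label{sec:match}

A \emph{supervised learner} $\cA$ is any possibly randomized map from $m$ labeled examples to $L^2(P)$. It may know $P$ and the noise model, and it need not use $\cH$. Define its risk and the approximation error of the teacher's features by
\[
R_\cA(f)=\E_f\|\cA-f\|^2,\qquad \app(f)=\inf\{\|h-f\|^2:h\in\cH_0,\ \|h\|_\infty\le1\}.
\]
The approximation error vanishes on the unit ball of $\cH$. It vanishes for every target if $\cH$ is dense in the continuous functions on a compact metric space $\mathcal X$.

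\begin{theorem}[Students match supervised learners]\label{thm:main}
Under Assumptions~\ref{as:data} and \ref{as:teacher}(a), there is a constant $C$, depending only on $\kappa$, such that the following holds. For every supervised learner $\cA$ with $m$ examples, there is a student $\st$ satisfying
\[
\E\|\st-f\|^2\le C\Big(R_\cA(f)+\app(f)+\frac1{\nu m}\Big)
\]
simultaneously for all targets $f$ that satisfy Assumption~\ref{as:teacher}(b) with $n\ge C\nu(B^2+\sigma^2)\,m$.
\end{theorem}

For Gaussian noise, the required ratio $n/m$ is of order $1+B^2/\sigma^2$, which compares the teacher's error with the noise. Combining the theorem with Proposition~\ref{prop:suff}(i) and (iii) removes all assumptions on the design.

\begin{corollary}[Arbitrary features and covariates]\label{cor:ball}
There are absolute constants $c,C>0$ such that the following holds for every kernel with $k(x,x)\le1$, every $P$, every $\lambda\ge C\log n$, and Gaussian noise of variance $\sigma^2$. For every supervised learner $\cA$ with $m\le cn\sigma^2/(1+\sigma^2)$ examples, there is a student with
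\[
\E\|\st-f\|^2\le C\big(R_\cA(f)+\sigma^2/m\big)\qquad\text{for all }\|f\|_\cH\le1 .
\]
\end{corollary}

In particular, take any subset of the unit ball and fix $\sigma$. Its minimax risk given the teacher is at most a constant times its minimax risk given $cn$ labeled examples, plus $O(1/n)$. Because the bound holds at each $f$, the student also inherits the adaptivity of $\cA$.

\section{Gains and limits}\label{sec:gains}

We next illustrate how far the student can exceed the teacher, and then show that some ridge teachers do lose information.

\subsection{Improvement over the teacher}

\textbf{Saturation.} Under source and capacity conditions, ridge regression is suboptimal for sufficiently smooth targets, whatever its penalty \cite{lzl}. Spectral methods of higher qualification attain the minimax rate \cite{bm}. Take such a method as $\cA$ in Corollary~\ref{cor:ball}. The student then attains the minimax rate from a ridge teacher with any $\lambda\ge C\log n$, and so has a better exponent than the optimally tuned teacher.

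\textbf{A teacher with trivial risk.} Let $x$ be uniform on $\{\pm1\}^p$ with $p\ge n^2$, let $k(x,x')=x^\top x'/p$, and let $\lambda\ge1$. Suppose that $f(x)=x^\top\beta$, where $\|\beta\|_1\le1$ and $\beta$ has $q$ nonzero entries. Since $\|\cS_Xv\|^2\le\|v\|_2^2/p$, we have $\E\|\hat f\|^2\le(1+\sigma^2)/n$. The teacher is therefore asymptotically no better than the zero predictor.

Proposition~\ref{prop:suff}(ii) applies with $\Lambda=\lambda$ and $\kappa=2$. Also $\|\cS_Xf\|^2\le1/n$, so Hoeffding's inequality gives Assumption~\ref{as:teacher}(b) with $B=2$ for large $n$. Corollary~\ref{cor:ls}, applied to a $1/n$-net of the $q$-sparse targets, yields risk $O((1+\sigma^2)\,q\log p/n)$.

\subsection{A teacher that loses its data}

\begin{proposition}[The design condition cannot be dropped]\label{prop:lower}
For all large $n$, there are $P$, a kernel with $k(x,x)\le1$, and $\lambda>0$ with the following properties under standard Gaussian noise. Every constant target $f\equiv\theta$ with $|\theta|\le1/2$ satisfies $\|f\|_\cH\le1$, and the sample mean estimates it with risk $1/n$. Yet every student has risk at least $cn^{-1/2}$ at one of these targets, where $c>0$ is absolute.
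\end{proposition}

In this example, the teacher absorbs all but about $\sqrt n$ of its labels in nuisance directions. Those labels receive almost no weight in the fitted intercept, which is what Definition~\ref{def:reg} excludes.

\section{Logistic regression}\label{sec:logistic}

We now show that the comparison does not depend on the teacher being linear in the labels.

\textbf{Setting.} Let $\mu(t)=(1+e^{-t})^{-1}$. The labels lie in $\{0,1\}$, with $\PP(y=1\mid x)=\mu(f(x))$. The logit $f$ belongs to a convex set $\cC$ of measurable functions bounded by one. Risks are squared $L^2(P)$ errors of logits.

\textbf{Teacher.} The teacher returns soft predictions $\mu(\hat f(x))$, where $\hat f$ minimizes
\[
J(h)=\sum_{i=1}^n\big\{\log(1+e^{h(x_i)})-y_ih(x_i)\big\}+\frac\lambda2\|h\|_\cH^2 .
\]

\begin{assumption}[Logistic teacher]\label{as:log}
There is $\kappa\ge1$ such that, for every $f\in\cC$, with probability at least $1-n^{-6}$,
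\[
\nabla^2J(\hat f)\succeq\kappa^{-1}\Sigma_\lambda\qquad\text{and}\qquad S_X\preceq\kappa\Sigma_\lambda .
\]
\end{assumption}

\textbf{Students.} The student compares the statistics
\begin{equation}\label{eq:Tlog}
T_g=\ip g{\mu(\hat f)}+\frac\lambda n\ip g{\hat f}_\cH,\qquad g\in\cH_0,
\end{equation}
with their means under candidate targets. It finds these means by training the teacher on unlabeled covariates with synthetic labels drawn from each candidate.

\begin{theorem}\label{thm:logistic}
Under Assumption~\ref{as:log}, there are $c,C>0$, depending only on $\kappa$, such that the following holds if $\bar h\le c$. For every supervised learner $\cA$ with $m\le n/C$ examples, there is a student with
\[
\E\|\st-f\|^2\le C\big(R_\cA(f)+\app(f)+1/m\big)\qquad\text{for all }f\in\cC .
\]
\end{theorem}

The leverage must be small, but it need not tend to zero. Here are three cases in which the hypotheses hold.

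\begin{proposition}\label{prop:logsuff}
For a large absolute constant $C$, the hypotheses of Theorem~\ref{thm:logistic} hold with an absolute $\kappa$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\cC$ is the unit ball of $\cH$ and $\lambda\ge C\sqrt{n\log n}$.
\item[(ii)] $\cC$ is arbitrary and $\lambda\ge n\|\Sigma\|+C\log n$.
\item[(iii)] $\cC$ is arbitrary, $x$ is uniform on $\{\pm1\}^p$, $k(x,x')=x^\top x'/p$, and $\lambda\ge C(1+n/p)$.
\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:discussion}

\subsection{What the student must know}

Dang, Patil and Rinaldo \cite{dpr} show that their mixing weight is not identifiable without labels. This does not conflict with our results. Their argument holds the teacher fixed while the target varies. We use the additional fact that the teacher was trained on the target by a known procedure.

We also need unlabeled covariates from the training distribution, so we do not treat the out-of-distribution setting of \cite{dpr}. For Corollary~\ref{cor:ls}, finitely many covariates suffice. Each integral in the criterion is the mean of a variable bounded by a polynomial in $\vartheta$ and $\|y\|_2$. By Hoeffding's inequality, $\mathrm{poly}(\vartheta,\sigma)\log(e|\cG|)$ unlabeled points evaluate the criterion to within $1/n$ with probability $1-O(1/n)$, which leaves the bound unchanged. Exact predictions are not needed either. An error of at most $\varrho$ in each query changes \eqref{eq:T} by at most $\varrho\,(C(\kappa)+\Lambda\sum_j|c_j|/n)$.

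\subsection{Limitations}

Theorems~\ref{thm:main} and \ref{thm:logistic} are statements about information. Their students search over nets and are not computationally efficient in general. The comparisons hold up to constants, so they say little about dense problems in which every learner has risk of order one. Exact asymptotics are the appropriate tool there. It remains open whether $O(n)$ unlabeled points suffice, whether the logistic result holds at every bounded leverage, and whether a similar comparison holds for teachers that learn their features.

\begin{thebibliography}{99}\small
\bibitem{bach} F. Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.}, 2010.
\bibitem{barzilai} D. Barzilai et al. Querying kernel methods suffices for reconstructing their training data. arXiv:2505.19019, 2025.
\bibitem{bz} P. C. Bellec and C.-H. Zhang. Debiasing convex regularized estimators and interval estimation in linear models. \emph{Ann. Statist.}, 2023.
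\bibitem{birge} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2006.
\bibitem{bm} G. Blanchard and N. M\"ucke. Optimal rates for regularization of statistical inverse learning problems. \emph{Found. Comput. Math.}, 2018.
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{combes} R. Combes. An extension of McDiarmid's inequality. arXiv:1511.05240, 2015.
\bibitem{dpr0} H. Dang, P. Patil and A. Rinaldo. Optimal unconstrained self-distillation in ridge regression: strict improvements, precise asymptotics, and one-shot tuning. arXiv:2602.17565, 2026.
\bibitem{dpr} H. Dang, P. Patil and A. Rinaldo. Prediction-only distillation in linear and logistic regression. arXiv:2607.15450, 2026.
\bibitem{gmr} C. Gouri\'eroux, A. Monfort and E. Renault. Indirect inference. \emph{J. Appl. Econometrics}, 1993.
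\bibitem{gj} A. Guillin and A. Joulin. Measure concentration through non-Lipschitz observables and functional inequalities. arXiv:1202.2341, 2012.
\bibitem{ildiz} M. E. Ildiz et al. High-dimensional analysis of knowledge distillation: weak-to-strong generalization and scaling laws. \emph{ICLR}, 2025.
\bibitem{iurada} L. Iurada et al. A law of data reconstruction for random features (and beyond). arXiv:2509.22214, 2025.
\bibitem{jm} A. Javanmard and A. Montanari. Hypothesis testing in high-dimensional regression under the Gaussian random design model: asymptotic theory. \emph{IEEE Trans. Inform. Theory}, 2014.
\bibitem{lecam} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1973.
\bibitem{lms} R. Lecoiu, D. Mukherjee and P. Sur. Self-distillation is optimal among spectral shrinkage estimators. arXiv:2605.17778, 2026.
\bibitem{lepski} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 1991.
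\bibitem{lzl} Y. Li, H. Zhang and Q. Lin. On the saturation effect of kernel ridge regression. \emph{ICLR}, 2023.
\bibitem{minsker} S. Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.}, 2017.
\bibitem{moniri} B. Moniri and H. Hassani. On the mechanisms of weak-to-strong generalization: a theoretical perspective. 2025.
\bibitem{ov} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 2000.
\bibitem{tropp} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 2015.
\bibitem{warnke} L. Warnke. On the method of typical bounded differences. \emph{Combin. Probab. Comput.}, 2016.
\bibitem{wu} D. Wu, L. Chen, T. Misiakiewicz and M. Mondelli. Improved scaling laws via weak-to-strong generalization in random feature ridge regression. arXiv:2603.05691, 2026.
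\bibitem{zp} Y. Zhang and D. N. Politis. Ridge regression revisited: debiasing, thresholding and bootstrap. \emph{Ann. Statist.}, 2022.
\end{thebibliography}

\clearpage
\appendix
\begin{center}\Large\bf Supplement\end{center}

Appendix~\ref{app:tools} proves two general lemmas, and the remaining appendices follow the order of the paper. The letter $C$ denotes a constant that may change from line to line. It depends only on $a$ in Lemma~\ref{lem:select}, and only on $\kappa$ elsewhere.

\section{General tools}\label{app:tools}

\subsection{Concentration with an exceptional set}

Let $z=(z_1,\dots,z_n)$ be i.i.d. For a function $Z$ of $z$, let $Z^{(i)}$ be its value when $z_i$ is replaced by an independent copy, and let $\E'$ average over that copy. Put
\[
V_Z=\sum_i\E'(Z-Z^{(i)})^2 .
\]
For a function $g$ of one coordinate, write $\|g\|_n^2=n^{-1}\sum_ig(z_i)^2$. If $\|g\|_\infty\le2$, the inequality $e^t\le1+2t$ on $[0,1]$ gives
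\begin{equation}\label{eq:mgf}
\log\E\exp\big(n\|g\|_n^2/4\big)\le n\|g\|^2/2 .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $W\ge0$ be a bounded function of $z$ with $\E W\le\varsigma^2n^{-3}$, where $\varsigma>0$. There is an event $\Omega_W$ of probability at least $1-1/n$, depending only on $W$, with the following property. Suppose that $Z$ is bounded, $\|g\|_\infty\le2$, and
\[
V_Z\le\frac{\varsigma^2}n\big(\|g\|^2+\|g\|_n^2\big)+W .
\]
Then, for all $u\ge1$,
\[
\PP\Big(|Z-\E Z|>4\varsigma\big(\|g\|\sqrt{u/n}+u/n\big),\ \Omega_W\Big)\le2e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf P_t$ be the self-adjoint Markov semigroup that resamples each coordinate independently with probability $1-e^{-t}$. Its Dirichlet form is
\[
\mathcal E(F,F')=\frac12\sum_i\E\big[(F-F^{(i)})(F'-F'^{(i)})\big].
\]
Define the Markov operator $\cK=\frac12\int_0^\infty e^{-t/2}\mathsf P_t\,dt$. We first show that every law $Q$ with a bounded density $q$ satisfies
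\begin{equation}\label{eq:transport}
\E_QZ-\E Z\le\sqrt{2\,\KL(Q\|\PP)\;\E_Q[\cK V_Z]} .
\end{equation}

Put $q_t=\mathsf P_tq$, which is bounded away from zero for each $t>0$. Let $H(t)=\E[q_t\log q_t]$ and $I(t)=-H'(t)=\mathcal E(q_t,\log q_t)$. By Jensen's inequality, the entropy of $q_t$ in one coordinate is at most its covariance with $\log q_t$ in that coordinate. Subadditivity of entropy \cite{blm} then gives $H\le I$. Hence $H(t)\le e^{-t}H(0)$, and integration by parts yields
\[
\int_0^\infty e^{t/2}I(t)\,dt=H(0)+\frac12\int_0^\infty e^{t/2}H(t)\,dt\le2H(0).
\]
For positive $b,b'$, we have $(b-b')^2\le\frac{b+b'}2(b-b')(\log b-\log b')$. Cauchy--Schwarz and the exchangeability of $z_i$ with its copy therefore give
\[
\mathcal E(q_t,Z)\le\sqrt{I(t)}\,\sqrt{\E[q_tV_Z]/2}.
\]
Now $\E_QZ-\E Z=\int_0^\infty\mathcal E(q_t,Z)\,dt$. Applying Cauchy--Schwarz with the weights $e^{\pm t/2}$ proves \eqref{eq:transport}.

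Set $\Omega_W=\{\cK W\le n\E W\}$. It has probability at least $1-1/n$ by Markov's inequality. Let $E=\{Z-\E Z>t\}\cap\Omega_W$, and suppose that $\PP(E)>e^{-u}$. Then $Q=\PP(\cdot\mid E)$ has $\KL(Q\|\PP)<u$. The variational formula for relative entropy and \eqref{eq:mgf} give $\E_Q\|g\|_n^2\le2\|g\|^2+4u/n$. Since $\cK\|g\|_n^2\le\|g\|_n^2+\|g\|^2$, we obtain
\[
\E_Q[\cK V_Z]\le\varsigma^2\big(4\|g\|^2/n+5u/n^2\big).
\]
By \eqref{eq:transport}, $t<4\varsigma(\|g\|\sqrt{u/n}+u/n)$. This proves the upper tail bound. The lower tail follows by considering $-Z$.
\end{proof}

\subsection{From statistics to students}

\begin{lemma}\label{lem:select}
Let $\cC$ be a set of targets bounded by one. Suppose that the laws of $m$ labeled examples under any $f,f'\in\cC$ have relative entropy at most $N\|f-f'\|^2$. Let $T_g$ be statistics of the teacher, linear in $g\in\cH_0$, with means $\tau_g(f)$. Suppose that, for some $a\ge1$, all $\|g\|_\infty\le2$ and all $f,f'\in\cC$,
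\begin{align}
|\tau_g(f')-\tau_g(f)|&\le a\|g\|\,\|f'-f\|+a/n,\label{eq:T1}\\
\tau_g(f')-\tau_g(f)&\ge a^{-1}\|g\|^2-a\|g\|\,\|f'-f-g\|-a/n .\label{eq:T2}
\end{align}
Then, for every supervised learner $\cA$ with $m$ examples, there is a student with
\[
\E\|\st-f\|^2\le C\big(R_\cA(f)+\app(f)+1/N\big)
\]
at every $f\in\cC$ for which the conclusion of Theorem~\ref{thm:sample}(ii) holds, with $\tau_g(f)$ in place of $[g,f]$ and with some $s\ge1$ such that $n\ge Cs^2N$.
\end{lemma}

\begin{proof}
If $N\le1$, output zero. Otherwise put $r_\ell=2^\ell N^{-1/2}$ for $0\le\ell\le\ell^*$, where $\ell^*$ is the first index with $r_{\ell^*}\ge2$.

\emph{Candidates.} Define the increasing sets
\[
\cC_\ell=\{f\in\cC:R_\cA(f)+\app(f)\le r_\ell^2\}\quad(\ell<\ell^*),\qquad\cC_{\ell^*}=\cC .
\]
Let $\mathcal N_\ell$ be a maximal subset of $\cC_\ell$ whose pairwise distances exceed $4r_\ell$. The set $\mathcal N_{\ell^*}$ is a single point. For $\ell<\ell^*$, Markov's inequality shows that $\cA$ lands within $2r_\ell$ of each target in $\mathcal N_\ell$ with probability at least $3/4$, and so identifies it. By Fano's inequality, any ball of radius $\rho$ centered in $\cC$ contains at most
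\begin{equation}\label{eq:fano}
\exp\big(\tfrac43N\rho^2+1\big)
\end{equation}
points of $\mathcal N_\ell$. In particular, the nets are finite.

A candidate $j$ consists of a level $\ell$ and a point $f_j\in\mathcal N_\ell$, and we write $r(j)=r_\ell$. Choose $h_j\in\cH_0$ with $\|h_j\|_\infty\le1$ and $\|h_j-f_j\|\le2r(j)$. Put $g_{jk}=h_k-h_j$.

\emph{The student.} Accept $j$ if, for every candidate $k$,
\begin{equation}\label{eq:accept}
|T_{g_{jk}}-\tau_{g_{jk}}(f_j)|\le\frac{\|g_{jk}\|^2}{4a}+34a^3\big(r(j)^2+r(k)^2\big).
\end{equation}
Output $h_{\hat\jmath}$, where $\hat\jmath$ is an accepted candidate with the smallest $r(\hat\jmath)$. If no candidate is accepted, output zero.

\emph{A nearby candidate is accepted.} Let $f\in\cC_\ell$, and choose $j$ at level $\ell$ with $\|f_j-f\|\le4r_\ell$. Put $\rho_k^2=\|g_{jk}\|^2+r_\ell^2+r(k)^2$. Then $\rho_k\ge r_\ell$ and $\|f_k-f_j\|\le3\rho_k$. For $\rho\ge r_\ell$, at most $1+\log_2(\rho\sqrt N)\le N\rho^2$ levels have radius at most $\rho$. By \eqref{eq:fano}, at most $e^{14N\rho^2}$ candidates satisfy $\rho_k\le\rho$.

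Apply the tail bound to $g_{jk}$ with $u=57N\rho_k^2$. Because $n\ge Cs^2N$, the resulting deviation is at most $\rho_k^2/(8a)$. Sum over the shells $2^ir_\ell\le\rho_k<2^{i+1}r_\ell$. Outside a subset of $\Omega$ of probability at most
\[
6\sum_{i\ge0}\exp(-4^{i+\ell})\le12\exp(-4^\ell),
\]
we have on $\Omega$ that $|T_{g_{jk}}-\tau_{g_{jk}}(f)|\le\rho_k^2/(8a)$ for all $k$. Moreover, \eqref{eq:T1} and $1/n\le r_\ell^2$ give
\[
|\tau_{g_{jk}}(f)-\tau_{g_{jk}}(f_j)|\le\frac{\|g_{jk}\|^2}{8a}+33a^3r_\ell^2 .
\]
Adding the two bounds shows that $j$ is accepted.

\emph{The output is close to the target.} If $j$ is accepted, then $r(\hat\jmath)\le r_\ell$. Let $g=h_{\hat\jmath}-h_j$. Using \eqref{eq:accept} for $(j,\hat\jmath)$ and for $(\hat\jmath,j)$, we get
\[
\tau_g(f_{\hat\jmath})-\tau_g(f_j)\le\frac{\|g\|^2}{2a}+Cr_\ell^2 .
\]
Since $\|f_{\hat\jmath}-f_j-g\|\le4r_\ell$, inequality \eqref{eq:T2} gives $\|g\|\le Cr_\ell$. Hence $\|\st-f\|\le Cr_\ell$.

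Let $\ell_0$ be the first level with $f\in\cC_{\ell_0}$, so that $r_{\ell_0}^2\le4(R_\cA(f)+\app(f))+1/N$. The argument applies at every level $\ell\ge\ell_0$, and the error never exceeds $2$. Therefore
\[
\E\|\st-f\|^2\le Cr_{\ell_0}^2+\frac CN\sum_{\ell\ge0}4^\ell e^{-4^\ell}+\frac8n,
\]
which proves the lemma.
\end{proof}

\section{Proofs in Section~\ref{sec:ridge}}

\subsection{Preliminaries}

Let $X_{-i}$ be the design $X$ without $x_i$, and put $e_i(g)=g(x_i)-\cS_{X_{-i}}g(x_i)$. Block inversion gives the standard identities
\begin{gather}
(G_Xg(X))_i=(G_X)_{ii}\,e_i(g),\qquad \cS_Xg-\cS_{X_{-i}}g=e_i(g)\,\cS_X\mathbf e_i,\label{eq:loo1}\\
h(X)^\top G_Xf(X)-h(X_{-i})^\top G_{X_{-i}}f(X_{-i})=(G_X)_{ii}\,e_i(h)\,e_i(f),\label{eq:loo2}
\end{gather}
where $\mathbf e_i$ is the $i$th coordinate vector. On every design,
\begin{equation}\label{eq:crude}
\|\cS_Xv\|_\infty\le\|\cS_Xv\|_\cH\le\|v\|_2/\sqrt\lambda .
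\end{equation}
Regularity forces $\Lambda\le1+\lambda$, so $\Lambda/\lambda\le\vartheta/n$. Under Assumption~\ref{as:teacher}(a), we have $\E\|\cS_X\|^2\le\kappa/n+\delta/\lambda\le2\kappa/n$. By Cauchy--Schwarz,
\begin{equation}\label{eq:M}
\|Mg\|\le\sqrt{2\kappa}\,\|g\| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:suff}}

On $\cH$ we have $I-\cS_X=\lambda(S_X+\lambda I)^{-1}$, which is a contraction. This proves (iii). It also shows that, with $\omega=\|\Sigma^{1/2}(S_X+\lambda I)^{-1}\Sigma^{1/2}\|$,
\[
\|(I-\cS_X)L\|_{L^2\to L^2}=\lambda\omega\le\|\Sigma\|,\qquad\|\cS_X\|^2\le\omega .
\]

(i) We use the intrinsic-dimension Bernstein inequality \cite[Theorem 7.7.1]{tropp}, which extends to Hilbert space \cite{minsker}. It concerns independent centered self-adjoint $Y_i$ with $\|Y_i\|\le b$ and $\sum_i\E Y_i^2\preceq V$. For $t\ge\|V\|^{1/2}+b/3$, it states that
\[
\PP\Big(\Big\|\sum_iY_i\Big\|\ge t\Big)\le8\,\frac{\operatorname{tr}V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+bt/3}\Big).
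\]
Take $Y_i=\Sigma_\lambda^{-1/2}(\phi(x_i)\otimes\phi(x_i)-\Sigma)\Sigma_\lambda^{-1/2}$ and $b=\bar h$. Let $V$ be $\bar h\,n\Sigma\Sigma_\lambda^{-1}$ with its top eigenvalue raised to $\bar h$. Then $\operatorname{tr}V/\|V\|\le n\bar h+1$. For small $c$, the choice $t=1/4$ gives failure probability at most $\vartheta^{-7}$. Removing one point changes $S_X$ by at most $\bar h\Sigma_\lambda$. So, for both sample sizes, with probability at least $1-\vartheta^{-7}$,
\begin{equation}\label{eq:sandwich}
\tfrac12\Sigma_\lambda\preceq S_X+\lambda I\preceq2\Sigma_\lambda .
\end{equation}
On this event $\omega\le2/n$ and
\[
\lambda(G_X)_{ii}=1-\ip{\phi(x_i)}{(S_X+\lambda I)^{-1}\phi(x_i)}_\cH\ge1-2\bar h\ge\tfrac12 .
\]
The bound $G_X\preceq I/\lambda$ always holds.

(ii) The lower bound on $K_X+\lambda I$ passes to principal submatrices. On that event, $(G_X)_{ii}\ge1/(1+\lambda)$ and $\|\cS_X\|^2\le\|\Sigma\|\,\|G_XK_XG_X\|\le\|\Sigma\|/\Lambda$. The last condition of Definition~\ref{def:reg} follows from $\lambda\omega\le\|\Sigma\|$.

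(iv) A regular design has $\|\cS_Xf\|\le\sqrt\kappa$. Apply the tail assumption to $u=\cS_Xf$, and use $2\vartheta^{-7}\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:sample}}

\emph{Part (i).} Write $\alpha(g)=\frac\Lambda n\E[g(X)^\top G_Xg(X)]$. Separating regular from irregular designs gives $\alpha(g)\le\|g\|^2+16\delta\Lambda/\lambda$. Together with \eqref{eq:M}, this proves the upper bound.

On a regular design, \eqref{eq:loo1} gives
\[
\frac1{\kappa^2\Lambda^2}\sum_ie_i(g)^2\le\|G_Xg(X)\|_2^2\le\frac1\Lambda\,g(X)^\top G_Xg(X).
\]
On every design, $|e_i(g)|\le8\sqrt\vartheta$ by \eqref{eq:crude}. By exchangeability,
\[
\E\|g-\cS_{X_{-n}}g\|^2=\E\,e_n(g)^2\le\kappa^2\alpha(g)+64\vartheta\delta .
\]
The second identity in \eqref{eq:loo1} now yields
\[
\|g-Mg\|\le\E\|g-\cS_{X_{-n}}g\|+\E\big[|e_n(g)|\,\|\cS_X\|\big]\le C\sqrt{\alpha(g)+\vartheta\delta}.
\]
Hence $\|g\|^2\le2\|Mg\|^2+2\|g-Mg\|^2\le C([g,g]+\vartheta^{-5})$.

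\emph{Part (ii).} Put $h=LMg+\frac\Lambda ng\in\cH$. Then
\[
T_g=\ip h{\hat f}_\cH=Z+\eta^\top(y-f(X)),\qquad\eta=G_Xh(X),\qquad Z=h(X)^\top G_Xf(X),
\]
and $\E Z=[g,f]$. Write $\gamma=\|g\|+\|g\|_n$, where $\|g\|_n$ is the empirical norm on $X$. For any $b\in L^2(P)$, we have $G_X(Lb)(X)=\cS_X^*b$. So, if $X$ is regular,
\begin{equation}\label{eq:eta}
\|\eta\|_2\le\|\cS_X\|\,\|Mg\|+\frac1n\|g(X)\|_2\le\frac{C\gamma}{\sqrt n}.
\end{equation}
If $X_{-i}$ is regular, then
\begin{equation}\label{eq:out}
\|h-\cS_{X_{-i}}h\|\le\frac{\kappa\Lambda}n\|Mg\|+\frac\Lambda n\big(\|g\|+\sqrt\kappa\,\|g\|_n\big)\le\frac{C\Lambda\gamma}n .
\end{equation}

Let $X^{(i)}$ be $X$ with $x_i$ replaced by an independent point $x'$. Call $(i,x')$ \emph{good} if $X$, $X_{-i}$ and $X^{(i)}$ are regular and $|f-\cS_{X_{-i}}f|\le B$ at both $x_i$ and $x'$. This event does not involve $g$, and it fails with probability at most $5\delta$. Apply \eqref{eq:loo2} to $X$ and to $X^{(i)}$. For a good pair, we get
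\[
(Z-Z^{(i)})^2\le2B^2\eta_i^2+2B^2\Lambda^{-2}\,(h-\cS_{X_{-i}}h)(x')^2 .
\]
On every design, $|Z|\le C\vartheta$ by \eqref{eq:crude} and \eqref{eq:M}. Average over $x'$, sum over $i$, and use \eqref{eq:eta} and \eqref{eq:out}. This gives
\[
V_Z\le\frac{CB^2}n\big(\|g\|^2+\|g\|_n^2\big)+W,\qquad W=C\vartheta^2\sum_i\PP\big((i,x')\text{ is not good}\mid X\big).
\]
The function $W$ does not depend on $g$, and $\E W\le Cn\vartheta^2\delta\le Cn^{-3}$. Lemma~\ref{lem:conc}, with $\varsigma=CB$, therefore controls $Z-\E Z$ on $\Omega_W$ with failure probability $2e^{-u}$.

Let $\Omega=\Omega_W\cap\{X\text{ is regular}\}$. Given $X$, the noise term is sub-Gaussian with variance proxy $\sigma^2\|\eta\|_2^2$. By \eqref{eq:mgf}, we have $\|g\|_n^2\le2\|g\|^2+4u/n$ with probability at least $1-e^{-u}$. By \eqref{eq:eta}, the noise term is then at most $C\sigma(\|g\|\sqrt{u/n}+u/n)$ in absolute value on $\Omega$, with total failure probability $3e^{-u}$. Adding the two terms completes the proof. \qed

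\subsection{Proof of Corollary~\ref{cor:ls}}

Let $g^*$ minimize $\|g-f\|$ over $\cG$. By bilinearity and the definition of $\hat g$,
\[
[\hat g-f,\hat g-f]\le[g^*-f,g^*-f]+2\big(T_{\hat g-g^*}-[\hat g-g^*,f]\big).
\]
Apply Theorem~\ref{thm:sample}(ii) to all $g-g^*$ with $u=t+\log|\cG|$, where $t\ge1$. Then use part (i) and $\|\hat g-g^*\|\le\|\hat g-f\|+\|g^*-f\|$. On $\Omega$, outside a set of probability $6e^{-t}$, we obtain
\[
\|\hat g-f\|^2\le C\big(\|g^*-f\|^2+s^2u/n\big).
\]
Integrate over $t$. The event $\Omega^c$ contributes at most $8/n$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ball}}

Take $\cC$ to be the set of all measurable functions bounded by one, and put $N=\nu m$ and $\tau_g(f)=[g,f]$. Theorem~\ref{thm:sample}(i) and Cauchy--Schwarz for the form \eqref{eq:form} give
\[
|[g,g']|\le a\|g\|\,\|g'\|+C/n\qquad\text{whenever }\|g\|_\infty,\|g'\|_\infty\le4 .
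\]
This is \eqref{eq:T1}, after enlarging $a$. Writing $[g,f'-f]=[g,g]+[g,f'-f-g]$ gives \eqref{eq:T2}. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:select}.

If $\lambda\ge C\log n$, then $\vartheta\le2n$ and $\bar h\le c/\log\vartheta$. On the unit ball of $\cH$ we may take $B=1$. Also $\app(f)=0$ there, because $\cH_0$ is dense in $\cH$ and $\|\cdot\|_\infty\le\|\cdot\|_\cH$. Corollary~\ref{cor:ball} follows with $\nu=1/(2\sigma^2)$. \qed

\section{Proof in Section~\ref{sec:gains}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $x=0$ with probability $n^{-1/2}$, and otherwise let $x$ be uniform on the unit sphere of $\mathbb R^n$. Take $k(x,x')=(1+x^\top x')/2$. The constant function $\theta$ has norm $\sqrt2|\theta|$ in $\cH$. We compare $\theta=0$ with $\theta=t:=c_0n^{-1/4}$, for a small absolute $c_0>0$.

First consider the limit $\lambda\downarrow0$, which is the minimum-norm least-squares fit. Suppose that $n_0\ge1$ of the covariates equal zero, and let $b$ be their mean label. The other covariates are almost surely linearly independent, so their labels can be interpolated. The fitted intercept is therefore $b$, and the slope is the minimum-norm solution $w$ of the equations $x_i^\top w=y_i-b$ over the nonzero $x_i$. Changing the sign of both $x_i$ and $y_i-b$ leaves $w$ unchanged, and the law of $x_i$ is symmetric. Hence the teacher is a randomized function of
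\[
\big(n_0,\ b,\ (|y_i-b|)_{x_i\ne0}\big),
\]
with a randomization that does not depend on $\theta$.

The two laws of $(n_0,b)$ have relative entropy $\E[n_0]t^2/2=c_0^2/2$. Given $(n_0,b)$, the remaining variables are i.i.d.\ with the law of $|\mathcal N(\theta-b,1)|$. As a function of $\zeta=(\theta-b)^2$, their density at $v>0$ is proportional to $e^{-v^2/2}e^{-\zeta/2}\cosh(\sqrt\zeta\,v)$. The score in $\zeta$ is at most $(1+v^2)/2$ in absolute value, so the Fisher information is bounded for $\zeta\le1$.

Under $\theta=0$ and for large $n$, we have $n_0\ge1$ and $|b|\le4n^{-1/4}$ with probability at least $0.9$. On this event, the squared Hellinger distance between the two conditional product laws is at most
\[
Cn\big(b^2-(t-b)^2\big)^2\le Cc_0^2 .
\]
For small $c_0$, the two laws of the limiting teacher are therefore within $1/2$ in total variation.

Given the design, the teacher is a nondegenerate Gaussian vector on the span of the training features. Its mean and covariance converge to those of the limiting teacher as $\lambda\downarrow0$. By dominated convergence, the two laws are within $3/4$ in total variation for all sufficiently small $\lambda>0$. Le Cam's two-point bound then gives risk at least $t^2/32$ at one of the two targets.
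\end{proof}

\section{Proofs in Section~\ref{sec:logistic}}

\subsection{Preliminaries}

Call the sample $D$ \emph{regular} if the two inequalities of Assumption~\ref{as:log} hold. Write $\mathsf H=\nabla^2J(\hat f)$. For $u,w\in\cH$, put $|u|^2=\ip u{\Sigma_\lambda u}_\cH$ and $|w|_*^2=\ip w{\Sigma_\lambda^{-1}w}_\cH$. Then $|\phi(x)|_*^2\le\bar h$ and $\|u\|_\infty^2\le\bar h|u|^2$. Define
\[
\bN[v]=\sum_iv(x_i)+n\int v\,dP,\qquad\bG[v]=\sum_iv(x_i)-n\int v\,dP .
\]
On a regular sample, Cauchy--Schwarz gives
\begin{equation}\label{eq:N}
\bN[u^2]\le C|u|^2,\qquad|\bG[v\phi]|_*^2\le C\,\bN[v^2],\qquad|\mathsf H^{-1}w|\le\kappa|w|_*
\end{equation}
for $u,w\in\cH$ and bounded $v$.

We replace one example $(x_i,y_i)$ by $(x',y')$ in two ways. Either the whole pair is drawn afresh, or $x'=x_i$ and only the label is redrawn. Let $\bS$ denote the sum, over $i$ and over these two schemes, of the expectation with respect to $(x',y')$. Let $\Delta$ be the change in $\hat f$ caused by the replacement.

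\begin{lemma}[Effect of one example]\label{lem:stab}
If $D$ is regular and $\bar h\le c(\kappa)$, then $|\Delta|^2\le C\bar h$ and $\|\Delta\|_\infty\le C\bar h$ for every replacement. Moreover, for every $w\in\cH$,
\[
\bS\big[\ip w\Delta_\cH^2\big]\le C|w|_*^2 .
\]
In particular, $\sup_x\bS[\Delta(x)^2]\le C\bar h$.
\end{lemma}

\begin{proof}
Let $J$ be the objective for $D$. The first-order condition for the modified sample reads
\begin{equation}\label{eq:foc}
\nabla J(\hat f+\Delta)=\rho'\phi(x')-\rho\,\phi(x_i),
\end{equation}
where $\rho$ and $\rho'$ are residuals, and so lie in $[-1,1]$. We may assume that $d=\|\Delta\|_\infty>0$. As in \cite{bach}, we use $\mu'(t+t')\ge e^{-|t'|}\mu'(t)$. Taking the inner product of \eqref{eq:foc} with $\Delta$ gives
\[
\frac{1-e^{-d}}d\,\frac{|\Delta|^2}\kappa\le2d .
\]
Since $d^2\le\bar h|\Delta|^2$, it follows that $1-e^{-d}\le2\kappa\bar h\le1/2$. Hence $(1-e^{-d})/d\ge1/2$, and $|\Delta|^2\le4\kappa d\le4\kappa\sqrt{\bar h}\,|\Delta|$. This proves the first two bounds.

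Expanding \eqref{eq:foc} around $\hat f$ gives
\[
\mathsf H\Delta=\rho'\phi(x')-\rho\,\phi(x_i)-\sum_jR_j\phi(x_j),\qquad|R_j|\le\Delta(x_j)^2 .
\]
Put $u=\mathsf H^{-1}w$. By Cauchy--Schwarz and $\sum_j\Delta(x_j)^2\le C\bar h$,
\[
\ip w\Delta_\cH^2\le3u(x')^2+3u(x_i)^2+C\bar h\sum_ju(x_j)^2\Delta(x_j)^2 .
\]
Let $\mathfrak m=\sup_x\bS[\Delta(x)^2]$, which is finite by the first part. Applying $\bS$ and then \eqref{eq:N}, we get
\[
\bS\big[\ip w\Delta_\cH^2\big]\le C(1+\bar h\mathfrak m)\,\bN[u^2]\le C(1+\bar h\mathfrak m)\,|w|_*^2 .
\]
Taking $w=\phi(x)$ gives $\mathfrak m\le C\bar h(1+\bar h\mathfrak m)$. For small $\bar h$, this implies $\mathfrak m\le C\bar h$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logistic}}

Fix $g\in\cH_0$ with $\|g\|_\infty\le2$. The condition $\nabla J(\hat f)=0$ turns \eqref{eq:Tlog} into
\begin{equation}\label{eq:Gamma}
nT_g=\sum_ig(x_i)y_i-\Gamma,\qquad\Gamma=\bG[g\,\mu(\hat f)],\qquad|\Gamma|\le4n .
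\end{equation}
We verify the hypotheses of Lemma~\ref{lem:select} with $N=m$ and $s=1$. The bound on relative entropy holds because $\mu'\le1/4$.

\emph{Concentration.} Let $D$ be regular. A replacement changes $\Gamma$ by
\begin{equation}\label{eq:dGamma}
\Big\{g(x')\,\mu\big((\hat f+\Delta)(x')\big)-g(x_i)\,\mu\big((\hat f+\Delta)(x_i)\big)\Big\}+\ip U\Delta_\cH+R,
\end{equation}
where $U=\bG[g\,\mu'(\hat f)\,\phi]$ and $|R|\le\bN[|g|\Delta^2]$. We have $R^2\le\bN[\Delta^2]\,\bN[g^2\Delta^2]$. Lemma~\ref{lem:stab} and \eqref{eq:N} therefore give
\begin{equation}\label{eq:UR}
\bS[R^2]\le C\bar h^2\,\bN[g^2],\qquad\bS\big[\ip U\Delta_\cH^2\big]\le C|U|_*^2\le C\,\bN[g^2].
\end{equation}
The term in braces and the change in $\sum_ig(x_i)y_i$ are each at most $|g(x')|+|g(x_i)|$ in absolute value. Since $|T_g|\le C$ on every sample,
\[
V_{T_g}\le\frac Cn\big(\|g\|^2+\|g\|_n^2\big)+Cn\,\mathbf 1\{D\text{ is not regular}\}.
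\]
Lemma~\ref{lem:conc} now gives the required tail bound.

\emph{The labels have little effect on $\Gamma$.} We claim that, under every $f\in\cC$,
\begin{equation}\label{eq:condvar}
\E\operatorname{Var}(\Gamma\mid X)\le Cn\bar h\|g\|^2+Cn^{-3}.
\end{equation}
When only a label is redrawn, the term in braces in \eqref{eq:dGamma} vanishes. The Efron--Stein inequality given $X$, together with \eqref{eq:UR}, yields
\[
\E\operatorname{Var}(\Gamma\mid X)\le C\,\E\big[|U|_*^2\,\mathbf 1\{D\text{ is regular}\}\big]+Cn\bar h^2\|g\|^2+Cn^{-3}.
\]
Let $\bar w(x)=\E\,\mu'(\hat f(x))$, a deterministic function, and split
\[
U=\bG[g\bar w\,\phi]+\bG\big[g\,(\mu'(\hat f)-\bar w)\,\phi\big].
\]
The first part is a centered i.i.d.\ sum, so its expected squared $|\cdot|_*$-norm is at most $n\bar h\|g\|^2$. On a regular sample, \eqref{eq:N} bounds the squared norm of the second part by $C\,\bN[g^2(\mu'(\hat f)-\bar w)^2]$.

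For each fixed $x$, the Efron--Stein inequality and Lemma~\ref{lem:stab} give
\[
\E\big(\mu'(\hat f(x))-\bar w(x)\big)^2\le C\bar h+n^{-5}.
\]
This controls the integral in $\bN$. For the summand at $x_i$, replace the $i$th example by a fresh pair. If $D$ is regular, this changes $\hat f(x_i)$ by at most $C\bar h$. The new teacher is independent of $x_i$ and has the same law as $\hat f$, so the last display applies to it. The second part thus contributes at most $Cn(\bar h+n^{-5})\|g\|^2$, which proves \eqref{eq:condvar}.

\emph{Dependence on the target.} Let $f,f'\in\cC$ and $f_t=f+t(f'-f)\in\cC$. The score along this path is
\[
\sum_i(f'-f)(x_i)\,\big(y_i-\mu(f_t(x_i))\big).
\]
It has mean zero given $X$, and its second moment is at most $n\|f'-f\|^2/4$. The derivative of $\E_{f_t}\Gamma$ is the covariance of $\Gamma$ with this score. By Cauchy--Schwarz and \eqref{eq:condvar},
\[
\frac1n\big|\E_{f'}\Gamma-\E_f\Gamma\big|\le C\big(\sqrt{\bar h}\,\|g\|+n^{-2}\big)\|f'-f\| .
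\]
By \eqref{eq:Gamma}, $\tau_g(f)=\ip g{\mu(f)}-\E_f\Gamma/n$. On $[-1,1]$ we have $1/6\le\mu'\le1/4$. This gives \eqref{eq:T1} immediately. It also gives
\[
\ip g{\mu(f')-\mu(f)}\ge\tfrac16\|g\|^2-\tfrac14\|g\|\,\|f'-f-g\| .
\]
Since $\|f'-f\|\le\|g\|+\|f'-f-g\|$, inequality \eqref{eq:T2} follows once $C\sqrt{\bar h}\le1/12$. Lemma~\ref{lem:select} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:logsuff}}

In each case $\bar h\le1/\lambda$ is as small as required. In cases (i) and (ii), the event \eqref{eq:sandwich} has probability at least $1-n^{-7}$.

(i) By strong convexity,
\[
\|\hat f-f\|_\cH\le\frac{\|\nabla J(f)\|_\cH}\lambda\le1+\frac1\lambda\Big\|\sum_i\big(y_i-\mu(f(x_i))\big)\phi(x_i)\Big\|_\cH .
\]
By the bounded differences inequality, the last term is at most one with probability at least $1-n^{-7}$. Then $\|\hat f\|_\infty\le3$, so $\mathsf H\succeq\mu'(3)(S_X+\lambda I)$. Now apply \eqref{eq:sandwich}.

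(ii) Here $\mathsf H\succeq\lambda I\succeq\Sigma_\lambda/2$, and \eqref{eq:sandwich} gives the upper bound on $S_X$.

(iii) Since $n\|\Sigma\|=n/p\le\lambda$, we again have $\mathsf H\succeq\Sigma_\lambda/2$. An $n\times p$ matrix of independent signs has squared operator norm at most $C(n+p)$ with probability at least $1-e^{-6n}$, for a large absolute $C$. On that event, $S_X\preceq\lambda I\preceq\Sigma_\lambda$. \qed

\end{document}
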